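\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hi}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Or}{\operatorname{O}}

\begin{document}

\title{Algebraicity and rigidity of curvature homogeneous\\ hypersurfaces in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How much of a Riemannian metric can be recovered from its curvature tensor is an old question. A basic test case, which goes back to Singer \cite{Si}, is that of the {\it curvature homogeneous} manifolds, for which the curvature tensors at any two points correspond under some linear isometry of the tangent spaces. Such a manifold need not be locally homogeneous, and one would like to know the exceptions as concretely as possible.

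For hypersurfaces $M^n$, $n\geq3$, of the space form $\Q^{n+1}_c$ of curvature $c$, K.~Tsukada \cite{Ts} found three possibilities: $M^n$ has constant curvature $c$, or it is isoparametric, or it has constant scalar curvature and its shape operator has rank two everywhere. He settled the last one except in $\Sp^4$ and $\Hi^4$. Recently, J.~Ge and Y.~Zhao \cite{GZ} showed that a connected hypersurface with constant Ricci eigenvalues is already curvature homogeneous.

The two remaining ambient spaces were treated by R.~Bryant, L.~Florit and W.~Ziller in \cite{BFZ}. For each $c=\pm1$ there is one complete rank two example $f_c$. Here $f_1$ is the inclusion of Cartan's minimal isoparametric hypersurface in $\Sp^4$, and $f_{-1}$ is that of the hypersurface $(w_1^2+w_2^2)(w_3^2+w_4^2)=1/4$ in $\Hi^4\subset\R^{4,1}$. Their main theorem adds an example with a circle of symmetries and a one parameter family without continuous symmetries. It shows that this list is exhaustive up to coverings, assuming for $c=1$ that no relative nullity leaf consists of minimal points. The family is obtained from an existence theorem for differential systems, and whether its polar surfaces (the images of the Gauss maps) are algebraic is left open in the Introduction of \cite{BFZ}.

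In this paper we integrate the whole family in closed form, answer that question, and remove both the assumption on minimal points and the passage to a covering. Let $I_1=[0,1)$ and $I_{-1}=[0,1]$. For $\lambda\in I_c$, let $F_\lambda\colon M_\lambda\to\Q^4_c$ be the map given by \eqref{G}--\eqref{F} below. All immersions are assumed to be smooth, and we call one {\it algebraic} if its image lies in a real algebraic set of the same dimension.

\begin{theorem}\label{main}
For $c=\pm1$ and $\lambda\in I_c$, the map $F_\lambda$ is an incomplete rank two hypersurface with constant scalar curvature $3c/2$. Conversely, let $f\colon M^3\to\Q^4_c$ be any connected rank two hypersurface with constant scalar curvature. Then, for exactly one $F\in\{f_c\}\cup\{F_\lambda:\lambda\in I_c\}$, there is a local isometry $\psi$ from $M^3$ to the domain of $F$ such that $f$ is congruent to $F\circ\psi$.

All these hypersurfaces and their polar surfaces are algebraic. For $0<\lambda<1$ the polar surface of $F_\lambda$ has degree $36$.
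\end{theorem}

To write the examples down, take the traceless quadratic form on $\R^3$
$$
Q(x)=Q_\lambda(x)=(1+\lambda)x_1^2+(1-\lambda)x_2^2-2x_3^2
$$
and its adjugate
$$
\Phi(x)=-2(1-\lambda)x_1^2-2(1+\lambda)x_2^2+(1-\lambda^2)x_3^2 .
$$
Let $D_\lambda$ be the following connected component of $\{x\in\Sp^2:c\,\Phi(x)>0\}$: the disk where $x_3>0$ if $c=1$; the whole set, an annulus, if $c=-1$ and $\lambda<1$; and the hemisphere $x_2>0$ if $c=-1$ and $\lambda=1$. For $\lambda<1$ the polar surface is the restriction to $D_\lambda$ of
\begin{equation}\label{G}
G_\lambda=
\begin{pmatrix}P_1\\[2pt] P_2\\[2pt] P_3\\[2pt] P_4\\[2pt] P_5\end{pmatrix}
=\begin{pmatrix}
x_1\big(\frac{3-\lambda}{1+\lambda}\,x_1^2+3x_2^2-3x_3^2\big)\\[2pt]
x_2\big(-\frac{3+\lambda}{1-\lambda}\,x_2^2+3x_3^2-3x_1^2\big)\\[2pt]
x_3\big(-\lambda x_3^2+3x_1^2-3x_2^2\big)\\[2pt]
6x_1x_2x_3\\[2pt]
(c\,\Phi(x))^{3/2}/(1-\lambda^2)
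\end{pmatrix}.
\end{equation}
For $\lambda=1$ the cubics $P_1,P_3,P_4$ still make sense, and we put
\begin{equation}\label{G1}
G_1=(P_1,\,W-x_2^3,\,P_3,\,P_4,\,W),\qquad
W=3x_2(x_1^2+x_3^2)+\frac{3(x_1^2-x_3^2)^2}{2x_2}.
\end{equation}
Finally, $M_\lambda$ is the set of pairs $(x,\pm y)$ of orthonormal vectors with $x\in D_\lambda$ and $Q(x\times y)>0$, and
\begin{equation}\label{F}
F_\lambda(x,\pm y)=\frac{\sqrt{c\,\Phi(x)}}{Q(x\times y)}
\left(G_\lambda(x)+\frac16\,\frac{d^2}{ds^2}\Big|_{s=0}G_\lambda(x+sy)\right).
\end{equation}
The value $\lambda=0$ gives the rotationally symmetric example, which was parametrized and shown to be algebraic in \cite{BFZ}.

These formulae also give control of the induced metrics. In dimension $n\ge4$, the rigidity of hypersurfaces with constant scalar curvature was studied by Harle \cite{Ha}. In our three dimensional family, exactly one member fails to be rigid. By a {\it symmetry} of $F_\lambda$ we mean an isometry $L$ of $\Q^4_c$ such that $L\circ F_\lambda=F_\lambda\circ\sigma$ for some diffeomorphism $\sigma$ of $M_\lambda$.

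\begin{theorem}\label{rigid}
Let $c=\pm1$ and $\lambda,\lambda'\in I_c$.
\begin{itemize}
\item[(i)] The symmetry group of $F_\lambda$ is $\Or(2)\times\Z_2$ if $\lambda=0$, $\Z_2^3$ if $0<\lambda<1$, and dihedral of order $8$ if $\lambda=1$.
\item[(ii)] If $\lambda\ne\lambda'$, no nonempty open subsets of $M_\lambda$ and $M_{\lambda'}$ are isometric.
\item[(iii)] If $\lambda<1$, every isometric immersion into $\Q^4_c$ of a connected open subset of $M_\lambda$ is congruent to the restriction of $F_\lambda$. If $0<\lambda<1$, then $M_\lambda$ has no nonzero local Killing field.
\item[(iv)] For $c=-1$, the manifold $M_1$ has a nowhere vanishing Killing field, and the restriction of $F_1$ to any relatively compact connected open set has a nontrivial isometric bending.
\end{itemize}
\end{theorem}

The proof starts as in \cite{BFZ}, with the Gauss parametrization and the structure equations of the polar surface. We then replace the Gr\"obner basis computation used there by a short argument, so no step depends on a computer. The main new point is that the remaining equations say precisely that a certain traceless quadratic form on $\R^3$ is constant. That \eqref{G} solves them will follow from one identity for $\la G_\lambda(x),G_\lambda(y)\ra$.

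A sequel to \cite{BFZ}, which we have not seen, is announced in its Introduction. It is to describe analytic completions of the polar surfaces, including for $c=1$ their smoothness at the minimal points and their discrete symmetries. These features were therefore predicted there. The announcement contains no formula for the family, and states that its algebraicity is unknown for both signs of $c$.

\smallskip

We proceed as follows. Sections \ref{pre} and \ref{struc} rederive what we need from \cite{BFZ}, in a notation that treats both signs of $c$ at once, and Section \ref{compt} solves the compatibility conditions. The formulae above are verified in Section \ref{es}, and in Section \ref{uniq} we show that there are no other solutions. Section \ref{alg} deals with algebraicity, in all dimensions. The last two sections are devoted to the induced metrics.

\section{Preliminaries}\label{pre}

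Let $\E^5$ be $\R^5$ with the inner product $dw_1^2+\dots+dw_4^2+c\,dw_5^2$. We regard $\Q^4_c$ as the quadric $\la w,w\ra=c$, with $w_5>0$ if $c=-1$, and write $\Sp^4_c$ for the quadric $\la w,w\ra=1$. For every $L\in\Or(\E^5)$, at least one of $\pm L$ preserves $\Q^4_c$.

\subsection{The Gauss parametrization}\label{gps}

We use the following facts from \cite{DG}; see also \cite[Section 2.1]{BFZ}. Let $g\colon V^2\to\Sp^4_c$ be a spacelike surface with second fundamental form $\alpha$ and shape operators $A_w$, and set
$$
\Lambda_g=\{(p,w): p\in V,\ w\in T_p^\perp V\cap\Q^4_c\}.
$$
Wherever $A_w$ is invertible, the map $(p,w)\mapsto w$ is a rank two hypersurface with unit normal $g(p)$. Its relative nullity leaves lie in the fibers of $\Lambda_g$, and its nonzero principal curvatures are the eigenvalues of $A_w^{-1}$. Locally every rank two hypersurface is an open piece of one of these, and $g$ is called its {\it polar surface}.

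By the Gauss equation the scalar curvature of the hypersurface is $6c+2/\det A_w$. Since $\det A_w$ is a quadratic form in $w$, the scalar curvature is constant if and only if there is a constant $b\neq0$ with
\begin{equation}\label{det}
\det A_w=-b\,\la w,w\ra\qquad\text{for all normal vectors } w.
\end{equation}
In this case all of $\Lambda_g$ is immersed, the scalar curvature is $6c-2c/b$, and the Ricci eigenvalues are $2c$, along the fibers, and $2c-c/b$, twice.

\subsection{A normal form}

The next lemma is a reformulation of the normal form in \cite[Section 2]{BFZ}. Given an orthonormal tangent frame $\{e_1,e_2\}$, write $\alpha_{ij}=\alpha(e_i,e_j)$.

\begin{lemma}\label{nf}
Suppose that $g$ satisfies \eqref{det}. Near a non-minimal point there is a smooth orthonormal frame for which $\xi:=\alpha_{12}$ and $\zeta:=\alpha_{11}$ satisfy
\begin{equation}\label{normal}
\la\xi,\xi\ra=b,\qquad\la\xi,\zeta\ra=0,\qquad\la\zeta,\zeta\ra=bz,\qquad\alpha_{22}=-\zeta/z,
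\end{equation}
where $cz>0$ and $z\neq1$. Minimal points occur only if $c=1$, and there \eqref{normal} holds with $z=1$ in every orthonormal frame. Conversely, \eqref{normal} implies \eqref{det}.
\end{lemma}

\begin{proof}
The form \eqref{det} is nondegenerate, so $w\mapsto A_w$ is injective. Near a non-minimal point, the normal vectors with traceless shape operator form a line bundle. A generator $\xi$ has $b\la\xi,\xi\ra=-\det A_\xi>0$, so we may take $\la\xi,\xi\ra=b$ and choose the frame so that $A_\xi=b\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. At a minimal point every traceless symmetric operator is a shape operator. Hence the normal plane is definite, and such a $\xi$ exists for every frame.

Let $\eta\ne0$ be normal and orthogonal to $\xi$. Polarizing \eqref{det} shows that $A_\eta$ is diagonal. Thus $\alpha_{12}=\xi$, while $\alpha_{11}$ and $\alpha_{22}$ are multiples of $\eta$, and \eqref{det} for $\eta$ reads $\la\alpha_{11},\alpha_{22}\ra=-b$. This gives \eqref{normal}. The sign of $z$ comes from the signature of the normal plane, and $\tr\alpha=(1-1/z)\zeta$. Conversely, \eqref{normal} gives $\det A_w=-\la w,\zeta\ra^2/z-\la w,\xi\ra^2=-b\la w,w\ra$.
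\end{proof}

In particular, $V$ has constant Gaussian curvature $K=1-2b$, and
\begin{equation}\label{mean}
\la\tr\alpha,\tr\alpha\ra=b\,(z-2+1/z).
\end{equation}

\section{The structure equations}\label{struc}

Up to notation, the equations of this section are those of \cite[Sections 3 and 4]{BFZ}. We include enough intermediate steps for them to be checked by hand.

Take a frame as in \eqref{normal} with dual coframe $\omega_1,\omega_2$, and write
$$
\omega=\la\nabla e_1,e_2\ra=k_1\omega_1+k_2\omega_2,\qquad
\frac{dz}{2z}=t_1\omega_1+t_2\omega_2 .
$$
Any 1-form $\beta=\beta_1\omega_1+\beta_2\omega_2$ then satisfies
\begin{equation}\label{d}
d\beta(e_1,e_2)=e_1\beta_2-e_2\beta_1+k_1\beta_1+k_2\beta_2.
\end{equation}
By \eqref{normal}, there is a 1-form $\mu$ with $\nabla^\perp\xi=\mu\,\zeta/z$ and $\nabla^\perp\zeta=-\mu\,\xi+(dz/2z)\,\zeta$. The $\xi$ and $\zeta$ components of the two Codazzi equations are
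$$
\mu_2=-2k_2,\quad \mu_1+(z+1)k_1=zt_2,\qquad
\mu_1=-2zk_1,\quad \mu_2+(z+1)k_2=t_1,
$$
that is,
\begin{equation}\label{cod}
\mu=-2(zk_1\omega_1+k_2\omega_2),\qquad t_1=(z-1)k_2,\qquad zt_2=(1-z)k_1 .
\end{equation}
So the normal connection is determined by the other data, and the fundamental theorem of submanifolds gives the following.

\begin{lemma}\label{cong}
Two isometric immersions of a connected surface into $\Sp^4_c$ that satisfy \eqref{normal} with the same frame and the same $b$ and $z$ differ by a unique element of $\Or(\E^5)$.
\end{lemma}

The Gauss and Ricci equations are
\begin{equation}\label{GR}
d\omega(e_1,e_2)=2b-1,\qquad \Big(d\mu-\frac{dz}{2z}\wedge\mu\Big)(e_1,e_2)=b(z+1).
\end{equation}
By \eqref{d} and \eqref{cod} they become
\begin{equation}\label{GR2}
\begin{aligned}
e_1k_2-e_2k_1+k_1^2+k_2^2&=2b-1,\\
e_1k_2-z\,e_2k_1+(2z-1)k_1^2+(2-z)k_2^2&=-b(z+1)/2 .
\end{aligned}
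\end{equation}
Assume for the rest of this section that $z\ne1$. Solving \eqref{GR2},
\begin{align*}
(z-1)e_1k_2&=(z-1)(k_1^2-2k_2^2)+b(5z+1)/2-z,\\
(z-1)e_2k_1&=(z-1)(2k_1^2-k_2^2)+b(z+5)/2-1 .
\end{align*}
The first of these, and the fact that $dz/z$ is closed, give
\begin{equation}\label{dt}
\begin{gathered}
e_1t_1=2t_1^2+(z-1)k_1^2+b(5z+1)/2-z,\\
e_2t_1=\tau+k_1t_1,\qquad e_1t_2=\tau-k_2t_2,
\end{gathered}
\end{equation}
for some function $\tau$. Exchanging $e_1$ and $e_2$ has the effect
\begin{equation}\label{swap}
(z,t_1,t_2,k_1,k_2,\tau)\mapsto(1/z,-t_2,-t_1,-k_2,-k_1,-\tau).
\end{equation}
Every identity thus has a companion; that of the first one in \eqref{dt} computes $e_2t_2$.

Applying \eqref{d} to $dt_1$ we obtain
$$
e_1\tau=e_2e_1t_1-t_1\,e_1k_1-2k_1\,e_1t_1-k_2(\tau+k_1t_1).
$$
Differentiating \eqref{dt} and the last equation of \eqref{cod}, the first two terms are given by
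\begin{align*}
e_2e_1t_1&=4t_1(\tau+k_1t_1)+2(z-1)k_1(k_1^2-k_2^2)+k_1(b(z+5)-2)+(5b-2)zt_2,\\
t_1\,e_1k_1&=-k_2(z\tau+3k_1t_1).
\end{align*}
The terms that are cubic in the $k_i$ and $t_i$ cancel. With $\kappa:=9b-4$, what remains and its companion are
\begin{equation}\label{dtau}
e_1\tau=5t_1\tau+\kappa zt_2,\qquad e_2\tau=-5t_2\tau+\kappa t_1/z .
\end{equation}
Hence
\begin{align*}
e_1e_2\tau&=-5\tau(\tau-k_2t_2)-5t_2\,e_1\tau+\kappa\big(-k_1t_2+b(5+1/z)/2-1\big),\\
e_2e_1\tau&=5\tau(\tau+k_1t_1)+5t_1\,e_2\tau+\kappa\big(k_2t_1-b(5+z)/2+1\big),
\end{align*}
and \eqref{d} applied to $d\tau$ yields
\begin{equation}\label{R0}
20\tau^2=\kappa\big(b(z+10+1/z)-4-12S\big),\qquad S:=t_1^2/z+zt_2^2 .
\end{equation}

\section{Compatibility analysis}\label{compt}

The following dichotomy was established in \cite[Section 4]{BFZ} by computing a Gr\"obner basis for an ideal with 15 generators. In fact, one derivative of \eqref{R0} is enough.

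\begin{proposition}\label{dich}
Near a non-minimal point of a surface satisfying \eqref{det}, either $b=4/9$ and $\tau\equiv0$, or $c=-1$, $b=1/2$, $z\equiv-1$ and $\omega\equiv0$.
\end{proposition}

\begin{proof}
If $\kappa=0$, then $\tau=0$ by \eqref{R0}. So let $\kappa\neq0$. From \eqref{cod} and \eqref{dt},
\begin{equation}\label{dS}
e_1S=2zt_2\tau+t_1\big(2S+b(5+1/z)-2\big).
\end{equation}
The derivative of \eqref{R0} along $e_1$ is
$$
200\,t_1\tau^2+40\kappa zt_2\tau=\kappa\big(2b(z-1/z)t_1-12\,e_1S\big).
$$
Substitute \eqref{R0} and \eqref{dS} and divide by $8\kappa$. The result and its companion are
\begin{equation}\label{E}
\begin{aligned}
8zt_2\tau&=t_1E_1,& E_1&:=12S+8-b(z+20+3/z),\\
8t_1\tau/z&=-t_2E_2,& E_2&:=12S+8-b(3z+20+1/z).
\end{aligned}
\end{equation}
Then \eqref{dS} and its companion simplify to
\begin{equation}\label{dS2}
e_1S=t_1\big(5S-b(z-1/z)/4\big),\qquad e_2S=-t_2\big(5S+b(z-1/z)/4\big).
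\end{equation}

Suppose that $t_1t_2\ne0$ on an open set. There $64\tau^2=-E_1E_2$, which turns \eqref{R0} into a quadratic equation for $S$ whose coefficients depend only on $z$, the leading one being a nonzero constant. So $dS\wedge dz=0$, which by \eqref{dS2} says that $10t_1t_2S=0$. Thus $S\equiv0$, and \eqref{dS2} gives $z^2\equiv1$, contradicting $t_1\ne0$.

Therefore $t_1t_2\equiv0$. If $t_1\ne0$ on an open set, then $t_2=0$ there, and $\tau=0$ by \eqref{dt}. Eliminating $S$ between \eqref{R0} and $E_1=0$ gives $b(10+2/z)=4$. So $z$ is constant, again a contradiction. Hence $t_1\equiv0$, and by symmetry $t_2\equiv0$. Now \eqref{cod} gives $k_1=k_2=0$, and \eqref{GR2} gives $b=1/2$ and $z=-1$.
\end{proof}

\subsection{The two complete examples}\label{two}

In the second case of Proposition \ref{dich}, the surface is flat and the frame is parallel. By Lemma \ref{cong} there is locally only one such surface. It is the torus $(e^{is_1},e^{is_2},1)\in\C^2\times\R=\R^{4,1}$, whose normal vectors $w=(\rho_1e^{is_1},\rho_2e^{is_2},\rho_1+\rho_2)$ satisfy $\det A_w=\rho_1\rho_2=-\la w,w\ra/2$. The corresponding hypersurface is $f_{-1}$, with scalar curvature $-2$.

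If $g$ is minimal everywhere, then $c=1$, $z=1$ and $\mu=-2\omega$, so \eqref{GR} forces $b=1/3$. Lemma \ref{cong} again leaves only one surface locally. It is the Veronese surface, and the hypersurface is $f_1$, with scalar curvature $0$.

\section{Existence of solutions}\label{es}

We now show that $G_\lambda$ satisfies \eqref{det} with $b=4/9$. A quadratic form and its polarization will be denoted by the same letter.

\begin{lemma}\label{twopt}
Let $x,y\in D_\lambda$ be nearby points at distance $t$ in $\Sp^2$, and set $\varphi=\Phi(x,y)$ and $\rho=c\sqrt{\Phi(x)\Phi(y)}$. Then
\begin{equation}\label{K}
\la G_\lambda(x),G_\lambda(y)\ra=\cos3t+\frac{2(2\rho+\varphi)}{(\rho+\varphi)^2}\,Q(x\times y)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\rho=\varphi=\Phi(x)\neq0$ when $y=x$. Suppose first that $\lambda<1$. Write $Q=\sum q_ix_i^2$ and $\Delta=q_1q_2q_3$, let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$, and put $\delta_i=(q_j-q_k)/q_i$. Then
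$$
P_i=x_i(\delta_ix_i^2+3x_j^2-3x_k^2),\qquad P_5=2(c\,\Phi)^{3/2}/|\Delta|,\qquad \Phi=\Delta\sum x_i^2/q_i .
$$
Since $\tr Q=0$, we have $2q_j/q_i=\delta_i-1$ and $2q_k/q_i=-\delta_i-1$. Let $s_i=x_iy_i$ and $n=x\times y$, so that $x_i^2y_j^2+x_j^2y_i^2=n_k^2+2s_is_j$. Then $P_4(x)P_4(y)=36s_1s_2s_3$, and
\begin{align*}
P_i(x)P_i(y)&=\delta_i^2s_i^3+3\delta_is_i\big(n_k^2-n_j^2+2s_i(s_j-s_k)\big)+9s_i\big((s_j-s_k)^2-n_i^2\big),\\
4\varphi^3/\Delta^2&=\sum_i\Big((1-\delta_i^2)s_i^3-6s_i^2\big((1+\delta_i)s_j+(1-\delta_i)s_k\big)\Big)+24s_1s_2s_3,\\
6\varphi\,Q(n)/\Delta&=\sum_i s_i\big(6n_i^2-3(1-\delta_i)n_j^2-3(1+\delta_i)n_k^2\big).
\end{align*}
When these are added all the $\delta_i$ disappear, leaving
$$
\sum_{m=1}^4P_m(x)P_m(y)+\frac{4\varphi^3}{\Delta^2}+\frac{6\varphi\,Q(n)}{\Delta}
=\la x,y\ra^3-3\la x,y\ra|n|^2=\cos3t .
$$
Moreover, $cP_5(x)P_5(y)=4\rho^3/\Delta^2$, and Lagrange's identity reads $\rho^2-\varphi^2=\Delta\,Q(n)$. Hence
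$$
\la G_\lambda(x),G_\lambda(y)\ra-\cos3t
=\frac{4\rho^3-4\varphi^3-6\varphi(\rho^2-\varphi^2)}{\Delta^2}
=\frac{2(\rho-\varphi)^2(2\rho+\varphi)}{\Delta^2},
$$
which is \eqref{K}.

The case $\lambda=1$ is a limit of the previous one. Neither the $P_m$ nor the right hand side of \eqref{K} change when $Q$ is rescaled, so we may take $(q_1,q_2,q_3)=(1-\varepsilon/2,\,\varepsilon,\,-1-\varepsilon/2)$ and let $\varepsilon\to0^+$. Then $|\Delta|=\varepsilon(1-\varepsilon^2/4)$ and
\begin{align*}
P_2&=-2x_2^3/\varepsilon-3x_2(x_1^2-x_3^2),\\
-\Phi&=(1-\varepsilon^2/4)x_2^2+\varepsilon(x_1^2-x_3^2)+\varepsilon^2(x_1^2+x_3^2)/2 .
\end{align*}
For fixed $x$ with $x_2>0$, the binomial series gives
$$
P_5+P_2=\tfrac{\varepsilon}{4}(2W-x_2^3)+O(\varepsilon^2),\qquad P_5-P_2=\tfrac4\varepsilon\,x_2^3+O(1).
$$
Apply the Lorentz transformation that multiplies $w_5+w_2$ by $4/\varepsilon$ and $w_5-w_2$ by $\varepsilon/4$. The transformed maps converge pointwise to \eqref{G1}, and \eqref{K} passes to the limit.
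\end{proof}

\begin{proposition}\label{exist}
The map $G_\lambda\colon D_\lambda\to\Sp^4_c$ is an immersion that induces $9$ times the round metric, and
\begin{equation}\label{quartic}
\la\alpha(y,y),\alpha(y,y)\ra=36\,Q(x\times y)^2/\Phi(x)\qquad\text{for all } y\in x^\perp=T_xD_\lambda .
\end{equation}
Let $y_1,y_2\in x^\perp$ be orthonormal in $\R^3$ and diagonalize $Q|_{x^\perp}$, with $Q(y_1)=u$ and $Q(y_2)=v$. Then \eqref{normal} holds at $x$ for $e_i=y_i/3$, with $b=4/9$ and $z=v/u$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a unit speed great circle with pole $\nu$, and $\beta=G_\lambda\circ\gamma$. By \eqref{K},
$$
\la\beta(s),\beta(s')\ra=\cos3(s-s')+Q(\nu)^2H(s,s')\sin^4(s-s'),
$$
where $H$ is smooth and $H(s,s)=3/(2\Phi(\gamma(s)))$. Differentiating and setting $s=s'$,
$$
\la\beta,\beta\ra=1,\qquad\la\beta',\beta'\ra=9,\qquad\la\beta'',\beta''\ra=81+36\,Q(\nu)^2/\Phi .
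$$
The first two equations prove the first claim. So $\gamma$ is a geodesic of the induced metric, $\beta''=\alpha(\gamma',\gamma')-9\beta$, and \eqref{quartic} follows from the third.

Since $\Phi$ is the adjugate of $Q$, we have $\Phi(x)=uv$. For $X=X_1e_1+X_2e_2$, equation \eqref{quartic} becomes $\la\alpha(X,X),\alpha(X,X)\ra=b(zX_1^2+X_2^2)^2/z$. Comparing coefficients, $\alpha_{12}$ is orthogonal to $\alpha_{11}$ and $\alpha_{22}$, and
$$
\la\alpha_{11},\alpha_{11}\ra=bz,\qquad\la\alpha_{11},\alpha_{22}\ra+2\la\alpha_{12},\alpha_{12}\ra=b .
$$
As $K=1/9$, the Gauss equation gives $\la\alpha_{11},\alpha_{22}\ra-\la\alpha_{12},\alpha_{12}\ra=-2b$. Therefore $\la\alpha_{12},\alpha_{12}\ra=b$ and $\la\alpha_{11},\alpha_{22}\ra=-b$. Thus $\alpha_{11},\alpha_{12}$ is an orthogonal basis of the normal plane, and \eqref{normal} follows.
\end{proof}

\begin{corollary}\label{hyp}
The map $(x,\pm y)\mapsto(x,F_\lambda(x,\pm y))$ identifies $M_\lambda$ with $\Lambda_{G_\lambda}$. Hence $F_\lambda$ is a connected rank two hypersurface with Ricci eigenvalues $2c,-c/4,-c/4$ and scalar curvature $3c/2$.
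\end{corollary}

\begin{proof}
Since $G_\lambda$ is homogeneous of degree 3, the expression in parentheses in \eqref{F} is $\alpha(y,y)/6$. By \eqref{quartic}, $F_\lambda$ is then a normal vector with $\la F_\lambda,F_\lambda\ra=c$. For $y=X_1y_1+X_2y_2$ it equals, up to a factor depending only on $x$,
$$
\frac{(X_1^2-X_2^2/z)\,\zeta+2X_1X_2\,\xi}{zX_1^2+X_2^2}.
$$
This is the usual parametrization of a conic by the projective line. If $c=1$, then $Q|_{x^\perp}$ is positive definite on $D_\lambda$, and we get the whole unit normal circle. If $c=-1$, the interval $Q(x\times y)>0$ gives one branch of the hyperbola. It is the branch in $\Hi^4$, because $M_\lambda$ is connected and the last coordinate of $F_\lambda$ is positive for $x=(0,1,0)$, $y=(0,0,1)$. The rest follows from Section \ref{gps}.
\end{proof}

\begin{remark}\label{minpts}
If $Q|_{x^\perp}$ is a multiple of the metric, then by interlacing the multiple is the middle eigenvalue $1-\lambda$ of $Q$. Since $Q(\nu)-(1-\lambda)|\nu|^2=2\lambda\nu_1^2-(3-\lambda)\nu_3^2$, this happens exactly when $\pm\sqrt3\,x=(\pm\sqrt{2\lambda},0,\sqrt{3-\lambda})$, and there $\Phi=(1-\lambda)^2$. So for $c=1$ the hypersurface $F_\lambda$ has one leaf of minimal points if $\lambda=0$, and two otherwise. Deleting the two points from the disk $D_\lambda$ leaves the pair of pants of \cite{BFZ}.
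\end{remark}

\section{Uniqueness of solutions}\label{uniq}

In this section we prove the classification in Theorem \ref{main}. The first step is to recover $Q$ from the surface. The functions $u,v$ that appear below are the classical sphero-conal coordinates associated with $Q$.

\begin{proposition}\label{local}
Let $g$ satisfy \eqref{det} with $b=4/9$. Near a non-minimal point, $g=L\circ G_\lambda\circ x$ for some $\lambda\in I_c$, some $L\in\Or(\E^5)$ and some local diffeomorphism $x$ into $D_\lambda$.
\end{proposition}

\begin{proof}
As $K=1/9$, there is locally a map $x\colon V\to\Sp^2\subset\R^3$ such that the metric is $9\la dx,dx\ra$. With $y_i=3\,dx(e_i)$ and $\theta_i=\omega_i/3$, the frame $x,y_1,y_2$ of $\R^3$ is orthonormal and
$$
dx=\theta_1y_1+\theta_2y_2,\qquad dy_1=-\theta_1x+\omega y_2,\qquad dy_2=-\theta_2x-\omega y_1 .
$$
Consider a traceless quadratic form $Q$ on $\R^3$, depending on the point of $V$, whose matrix in this frame is
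\begin{equation}\label{Qmat}
\begin{pmatrix}-u-v&p_1&p_2\\p_1&u&0\\p_2&0&v\end{pmatrix}.
\end{equation}
Differentiating its entries, we see that $Q$ is constant if and only if
\begin{equation}\label{const}
\begin{gathered}
du=-2p_1\theta_1,\qquad dv=-2p_2\theta_2,\qquad (v-u)\,\omega=p_2\theta_1+p_1\theta_2,\\
dp_1=(2u+v)\theta_1+p_2\omega,\qquad dp_2=(u+2v)\theta_2-p_1\omega .
\end{gathered}
\end{equation}

By \eqref{d}, \eqref{dt} and Proposition \ref{dich}, $d(t_1\omega_1)(e_1,e_2)=-\tau=0$. So locally there is a nowhere vanishing $u$ with $du=-2ut_1\omega_1$. Set
$$
v=zu,\qquad p_1=3ut_1,\qquad p_2=-3vt_2 .
$$
The first two equations in \eqref{const} hold by construction, and the third is \eqref{cod}. For the fourth, \eqref{cod} and \eqref{dt} with $b=4/9$ and $\tau=0$ give
$$
e_1p_1=3u\Big((z-1)k_1^2+\frac{z+2}9\Big)=k_1p_2+\frac{2u+v}3,\qquad e_2p_1=3uk_1t_1=k_2p_2 .
$$
The fifth follows by \eqref{swap}. Thus $Q$ is constant and nonzero.

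Rescale $u$ so that an eigenvalue of $Q$ of largest modulus equals $-2$. After a rotation of $\R^3$ we then have $Q=Q_\lambda$ with $0\le\lambda\le1$. Since $c\,\Phi(x)=czu^2>0$, we have $\lambda\in I_c$, and after a reflection $x$ takes values in $D_\lambda$. By Proposition \ref{exist}, Lemma \ref{cong} applies to $g$ and $G_\lambda\circ x$.
\end{proof}

\begin{lemma}\label{prop}
Let $Q,Q'$ be quadratic forms on $\R^3$ whose restrictions to $x^\perp$ are nonzero and proportional for every $x$ in a nonempty open subset of $\Sp^2$. Then $Q$ and $Q'$ are proportional. In particular, the left hand side of \eqref{quartic} on any open set determines $Q$ up to a factor.
\end{lemma}

\begin{proof}
Write $Q'|_{x^\perp}=m(x)\,Q|_{x^\perp}$ and fix $x_0$. Evaluating at $x_0\times x$ shows that $m(x)=m(x_0)$ on the nonempty open set where $Q(x_0\times x)\ne0$. So $Q'-m(x_0)Q$ vanishes on a union of planes with nonempty interior.
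\end{proof}

We can now cross the minimal points, with no assumption on the set they form.

\begin{proposition}\label{cross}
The conclusion of Proposition \ref{local} holds near every point.
\end{proposition}

\begin{proof}
We may assume that $V$ is a disk in $\Sp^2$ with $9$ times the round metric. Since $b\ne1/3$, the set of non-minimal points is nonempty by Section \ref{two}. Let $U$ be one of its components. By Proposition \ref{local}, on $U$ equation \eqref{quartic} holds locally for some traceless $Q$, and by Lemma \ref{prop} a single $Q$ serves on all of $U$. Moving $V$ by an element of $\Or(3)$, we get $Q=Q_\lambda$ and $U\subset D_\lambda$. The proof of Proposition \ref{local} and the uniqueness in Lemma \ref{cong} then give one $L$ with $g=L\circ G_\lambda$ on $U$.

Let $p$ belong to the boundary $\partial U$ of $U$ in $V$. Then $p$ is minimal, so $c=1$, and by \eqref{mean} $v/u\to1$ as we approach $p$ within $U$. By continuity, the two eigenvalues of $Q|_{p^\perp}$ agree. Remark \ref{minpts} now shows that $\partial U$ is a finite subset of $D_\lambda$. Thus $V\setminus\partial U$ is connected, and so it equals $U$. We conclude that $V\subset D_\lambda$, and that $g=L\circ G_\lambda$ on $V$ by continuity.
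\end{proof}

To glue these local descriptions, let $\Gamma_\lambda$ be the group of all $R\in\Or(3)$ with $R(D_\lambda)=D_\lambda$ and $Q_\lambda\circ R=\pm Q_\lambda$. From now on we write points of $M_\lambda=\Lambda_{G_\lambda}$ as $(x,w)$.

\begin{lemma}\label{overlap}
Let $\sigma$ be a local diffeomorphism from a nonempty connected open subset of $M_\lambda$ into $M_{\lambda'}$, and let $L$ be an isometry of $\Q^4_c$ with $L\circ F_\lambda=F_{\lambda'}\circ\sigma$. Then $\lambda=\lambda'$, there is a unique $R\in\Gamma_\lambda$ with $L\circ G_\lambda=\pm G_\lambda\circ R$, and $\sigma(x,w)=(Rx,Lw)$. In particular $L$ is a symmetry of $F_\lambda$, and $\sigma$ is the identity if $L$ is.
\end{lemma}

\begin{proof}
The map $\sigma$ preserves relative nullity leaves, so locally it covers a diffeomorphism $R$ between open subsets of $\Sp^2$. Comparing unit normals, $L\circ G_\lambda=\pm G_{\lambda'}\circ R$. By Proposition \ref{exist}, $R$ is the restriction of an element of $\Or(3)$, and by Lemma \ref{prop}, $Q_{\lambda'}\circ R$ is a multiple of $Q_\lambda$. Comparing eigenvalues, $\lambda=\lambda'$ and the factor is $\pm1$. So $R$ permutes the components of $\{c\,\Phi>0\}$, and hence lies in $\Gamma_\lambda$. The identity $L\circ G_\lambda=\pm G_\lambda\circ R$ extends to $D_\lambda$ by analyticity.

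It remains to show that $R$ is unique, that is, that $G_\lambda\circ R=\pm G_\lambda$ forces $R=I$. The sign is $+$, since the last coordinate of $G_\lambda$ is nonnegative and not identically zero. So $R$ preserves the polynomials $P_1,P_3,P_4$. As it preserves $P_4$, it is a signed permutation matrix. For $i=1,3$, the cubic $P_i$ is odd in $x_i$ and even in the other two variables, so $R$ fixes $x_1$ and $x_3$. Using $P_4$ again, $R=I$.
\end{proof}

\begin{proof}[Proof of the classification in Theorem \ref{main}]
The constant $b$ of the local polar surfaces of $f$ is determined by the scalar curvature. If $b\ne4/9$, then by Section \ref{compt} $f$ maps a neighborhood of each point into a congruent copy of $f_c$. These copies are closed, connected, embedded analytic hypersurfaces, so two of them that share an open set coincide. Hence one copy contains $f(M)$.

If $b=4/9$, Proposition \ref{cross} gives $f=L\circ F_\lambda\circ\psi$ near each point, with $\psi$ a local isometry. By Lemma \ref{overlap}, $\lambda$ and the coset of $L$ modulo the symmetries of $F_\lambda$ are well defined and locally constant on $M$, hence constant. We can therefore use the same $L$ everywhere. By the last assertion of that lemma, the maps $\psi$ then agree on overlaps.
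\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}(i)]
For each $R\in\Gamma_\lambda$, Proposition \ref{exist}, Lemma \ref{cong} and analyticity give a unique $L_R\in\Or(\E^5)$ with $L_R\circ G_\lambda=G_\lambda\circ R$. By Lemma \ref{overlap}, the maps $\pm L_R$ are all distinct, and the symmetries are those among them that preserve $\Q^4_c$. So the symmetry group is $\Gamma_\lambda\times\Z_2$ if $c=1$, and $\Gamma_\lambda$ if $c=-1$.

For $\lambda<1$, the form $Q_\lambda$ is not conjugate to its negative. Its stabilizer is $\Or(2)\times\Z_2$ if $\lambda=0$ and $\Z_2^2\times\Z_2$ otherwise, where the last factor changes the sign of $x_3$ and preserves $D_\lambda$ only when $c=-1$. Finally, $\Gamma_1$ fixes $x_2$ and is the group of the square in the $(x_1,x_3)$-plane.
\end{proof}

\section{Algebraicity}\label{alg}

By \eqref{G}--\eqref{F}, $G_\lambda$ and $F_\lambda$ are semialgebraic immersions of semialgebraic sets. Their images are thus semialgebraic, of dimensions 2 and 3. A semialgebraic set has the same dimension as its Zariski closure \cite[Sections 2.2 and 2.8]{BCR}, so both maps are algebraic. The same holds for the examples in Section \ref{two}. We next compute the degree.

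\begin{proposition}
For $0<\lambda<1$, the Zariski closure of $G_\lambda(D_\lambda)$ in $\C\mathbb P^5$ is an irreducible surface of degree $36$.
\end{proposition}

\begin{proof}
Consider
$$
X=\{[x_0:x_1:x_2:x_3:r]\in\C\mathbb P^4:\ x_0^2=x_1^2+x_2^2+x_3^2,\ \ r^2=c\,\Phi(x)\}.
$$
The coefficients of $\Phi$ are distinct and nonzero, so $X$ is a smooth irreducible surface of degree 4. The formula \eqref{G} extends to
$$
\Psi=[x_0^3:P_1:P_2:P_3:P_4:r^3/(1-\lambda^2)]\colon X\to\C\mathbb P^5 .
$$
At a common zero of these cubics we would have $x_0=r=0$ and $x_i=0$ for some $i\in\{1,2,3\}$. The equations of $X$ would then force $x=0$. So $\Psi$ is a morphism, and the degree of $\Psi$ times the degree of $\Psi(X)$ is $3^2\cdot4=36$.

Suppose that $\Psi$ is not birational onto its image. Then there is a biholomorphism $\sigma$ between two small disjoint open subsets of $X\cap\{x_0=1,\,r\ne0\}$ with $\Psi\circ\sigma=\Psi$. The identity $\la dG_\lambda,dG_\lambda\ra=9\la dx,dx\ra$ extends to this part of $X$. Hence, in the variable $x$, $\sigma$ is a holomorphic local isometry of the complex sphere, and so it is given by some $R\in\Or(3,\C)$. Since $R$ preserves $P_1,P_3,P_4$, we get $R=I$ as in Lemma \ref{overlap}. Then $\sigma$ preserves $x$, $r^2$ and $r^3$, so it is the identity, a contradiction.
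\end{proof}

Together with earlier work, this gives a statement valid in every dimension. By \cite[Theorem 1.1]{GZ}, its hypothesis of curvature homogeneity is equivalent to the constancy of the Ricci eigenvalues.

\begin{corollary}
Let $n\ge3$ and $c=\pm1$. A connected curvature homogeneous hypersurface of $\Q^{n+1}_c$ either has constant curvature $c$ or is algebraic.
\end{corollary}

\begin{proof}
Suppose that it does not have constant curvature $c$. By \cite{Ts}, it is isoparametric, or it is as in Theorem \ref{main}, or it is locally congruent to Tsukada's example in $\Hi^5$. Isoparametric hypersurfaces are algebraic, by \cite{Ca} for $c=-1$ and \cite{Mu} for $c=1$. By \cite[Section 7]{BFZ}, Tsukada's example consists of the points $(\cosh(s)\,p+\sqrt3\sinh(s)\,\nu,\,2\cosh(s))/\sqrt3$, where $p$ lies on the Veronese surface and $\nu$ is a unit normal at $p$. This set is semialgebraic. In this last case the immersion is analytic, so the polynomials vanishing on one open piece vanish on all of it.
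\end{proof}

\section{The rigid examples}\label{intr}

Here we show that the form $Q$ can be read off from the induced metric of $M_\lambda$.

\begin{proposition}\label{isom}
Let $\psi$ be an isometry from a nonempty connected open subset of $M_\lambda$ onto an open subset of $M_{\lambda'}$. Then $\lambda=\lambda'$. If $\lambda<1$, then $F_\lambda\circ\psi=L\circ F_\lambda$ for a symmetry $L$.
\end{proposition}

\begin{proof}
Two isometries of a connected manifold that agree on an open set are equal, so we may shrink the domain at will. The fibers of $M_\lambda\to D_\lambda$ are tangent to the simple eigenspace of the Ricci tensor. We may thus assume that $\psi$ covers a diffeomorphism $\bar\psi$. Write $Q$ as in \eqref{Qmat}, so that \eqref{const} holds, and mark the data of $M_{\lambda'}$ with primes. We may also assume that $u\ne\pm v$ and $(p_1,p_2)\ne0$ on both sides, since these conditions hold on open dense sets.

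The differential of $F_\lambda$ at $(x,w)$ sends the horizontal lift of $X\in T_xD_\lambda$ to $-A_wX$. So the metric on the orthogonal complement of the fiber projects to the form $h_w(X,Y)=\la A_wX,A_wY\ra$ on $T_xD_\lambda$, and $\psi$ preserves these forms. A unit speed parametrization $w(s)$ of the fiber satisfies $\ddot w=-cw$. Hence $\bar\psi$ preserves
$$
B:=\tfrac12\big(\ddot h+4ch\big)=\big\la(A_{\dot w}^2+cA_w^2)\,\cdot\,,\cdot\,\big\ra .
$$
This is a trace over the normal plane, and may be computed in the basis $\xi,\zeta$:
$$
B=b\big((1+z)\,\omega_1^2+(1+1/z)\,\omega_2^2\big)=4(u+v)\big(\theta_1^2/u+\theta_2^2/v\big).
$$
Now $\det B/\det h_w=z+2+1/z$ is preserved. After ordering the frames suitably, and omitting $\bar\psi$ from the notation, we get $z'=z$.

Let $|\cdot|^2$ be the quadratic form dual to $B$. By \eqref{Qmat}, $\Delta:=\det Q=-(u+v)uv-vp_1^2-up_2^2$. So \eqref{const} gives
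\begin{equation}\label{norms}
|du|^2=\frac{up_1^2}{u+v},\qquad|dv|^2=\frac{vp_2^2}{u+v},\qquad
\Big|\frac{dz}z\Big|^2=-1-\frac{\Delta}{u^3z(1+z)} .
\end{equation}
Thus $\Delta/u^3=\Delta'/u'^3$. In particular, $\lambda=1$ if and only if $\lambda'=1$.

Suppose that $\lambda,\lambda'<1$, and rescale $Q'$ so that $\Delta'=\Delta$. Then $u'=u$ and $v'=v$, and \eqref{norms} gives $p_i'^2=p_i^2$. By \eqref{Qmat}, $Q$ and $Q'$ are conjugate. So $\lambda=\lambda'$, and no rescaling took place. Since $du^2=4p_1^2\theta_1^2$ and $dv^2=4p_2^2\theta_2^2$, at least one of $\theta_1^2,\theta_2^2$ is preserved, and then so is the other because $B$ is. Therefore $\bar\psi$ preserves both the round metric and $Q|_{x^\perp}=u\theta_1^2+v\theta_2^2$. By Lemma \ref{prop}, it is the restriction of an element of $\Gamma_\lambda$.

Composing with a symmetry, we may assume that $\psi(x,w)=(x,\tilde w)$. Then $A_w$ and $A_{\tilde w}$ have the same square and the same determinant. The Cayley--Hamilton theorem gives $(\tr A_w)A_w=(\tr A_{\tilde w})A_{\tilde w}$. So $\tilde w=\pm w$ on the dense set where $\tr A_w\ne0$. The minus sign is possible only if $c=1$, and then $-I$ is a symmetry.
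\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}(ii) and (iii)]
Part (ii) is contained in Proposition \ref{isom}. So is the absence of local Killing fields for $0<\lambda<1$, since the symmetry group is then finite. Let $f$ be an isometric immersion of a connected open subset of $M_\lambda$, $\lambda<1$. By the Gauss equation it has rank two. Its scalar curvature is $3c/2$, so it is congruent to some $F_{\lambda'}\circ\psi$ by Section \ref{uniq}. By Proposition \ref{isom}, $\lambda'=\lambda$ and the local isometry $\psi$ is induced by a symmetry on an open set, hence everywhere.
\end{proof}

\section{The bendable example in $\Hi^4$}\label{exc}

Let $c=-1$ and $\lambda=1$, and rescale $Q$ to $x_1^2-x_3^2$. On $D_1$ we use the central projection coordinates
$$
a_1=\frac{x_1+x_3}{\sqrt2\,x_2},\qquad a_2=\frac{x_1-x_3}{\sqrt2\,x_2},\qquad N:=1+a_1^2+a_2^2 .
$$
The metric induced by $G_1$ has inverse matrix $N(\delta_{ij}+a_ia_j)/9$, and its connection is $\nabla_{\partial_i}\partial_j=-(a_i\partial_j+a_j\partial_i)/N$. Moreover, $\Phi=-1/N$ and $Q(x\times dx)=-2\,da_1da_2/N^2$.

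In the frame of Proposition \ref{exist}, the null directions of $y\mapsto Q(x\times y)$ are $e_1\pm\sqrt{-z}\,e_2$. Hence $\alpha(\partial_1,\partial_2)$ is a multiple of $\alpha_{11}+z\alpha_{22}=0$. By \eqref{quartic},
$$
\alpha=\eta_1\,da_1^2+\eta_2\,da_2^2,\qquad\la\eta_i,\eta_i\ra=0,\qquad\la\eta_1,\eta_2\ra=-72/N^3 .
$$
The Codazzi equations say that $\nabla^\perp_{\partial_j}\eta_i=-a_j\eta_i/N$ for $i\ne j$. Differentiating the inner products then gives $\nabla^\perp_{\partial_i}\eta_i=-5a_i\eta_i/N$.

For $(x,w)\in M_1$ set $\ell_i=\la w,\eta_i\ra$, so that $\ell_1\ell_2=36/N^3$. Splitting $dw$ into its normal and tangent parts,
$$
\la dw,dw\ra=\Big(\frac12\,d\log\frac{\ell_1}{\ell_2}+\frac{2(a_1da_1-a_2da_2)}N\Big)^2
+\frac N9\sum_{i,j}(\delta_{ij}+a_ia_j)\,\ell_i\ell_j\,da_ida_j .
$$
Introduce global coordinates $(r_1,r_2,s)\in(-1,1)^2\times\R$ on $M_1$ by
$$
r_i=\frac{a_i}{\sqrt{1+a_i^2}},\qquad e^{2s}=\frac{\ell_1(1+a_1^2)^2}{\ell_2(1+a_2^2)^2}.
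$$
Since $da_i=(1+a_i^2)^{3/2}dr_i$ and $N=(1-r_1^2r_2^2)(1+a_1^2)(1+a_2^2)$, the metric becomes
\begin{equation}\label{metric}
\Big(ds+\frac{2r_1r_2(r_1dr_2-r_2dr_1)}{1-r_1^2r_2^2}\Big)^2
+\frac{4\big(e^{2s}dr_1^2+2r_1r_2\,dr_1dr_2+e^{-2s}dr_2^2\big)}{(1-r_1^2r_2^2)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rigid}(iv)]
The metric \eqref{metric} is invariant under the local flow
$$
\psi_t(r_1,r_2,s)=(e^{-t}r_1,e^tr_2,s+t),
$$
whose generator has no zeros. On a relatively compact connected open set, $F_1\circ\psi_t$ is defined for small $t$ and is a family of isometric immersions. The maps $\psi_t$ are distinct and the symmetry group is finite. So, by Lemma \ref{overlap}, each member of the family is congruent to only finitely many others.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Only the incompleteness of $M_\lambda$ is left. For $\lambda=1$, the divergent curve $r_2=s=0$, $0\le r_1<1$, has length 2 in \eqref{metric}. For $\lambda<1$, let $x(s)=(0,\sin s,\cos s)$ run to the boundary of $D_\lambda$, and take $y=x'$, so that $Q(x\times y)=1+\lambda$. Along this curve, \eqref{F} is a polynomial in $\sin s$, $\cos s$ and $\sqrt{c\,\Phi(x(s))}$. Since $\Phi(x(s))$ has a simple zero at the boundary, the length is again finite.
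\end{proof}

\begin{remark}
The bendable example has a classical description in the upper half space model of $\Hi^4$ whose point at infinity is the null direction $(0,1,0,0,1)$. There, the tangent hyperplane of $F_1$ orthogonal to $G_1(x)$ is the hemisphere with center $(P_1,P_3,P_4)/x_2^3$ and radius $1/x_2^3$. In terms of $Z=(x_1+ix_3)/x_2\in\C$, the center is $(Z^3+3\bar Z,\,3\operatorname{Im}Z^2)$ and the radius is $(1+|Z|^2)^{3/2}$. So $F_1$ is the envelope of a family of hemispheres centered on Enneper's minimal surface.
\end{remark}

\end{document}
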